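\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Inte}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the amended Markus-Neumann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markus-Neumann theorem, as corrected and extended by Esp\'in
Buend\'ia and Jim\'enez L\'opez \cite{EJ}, classifies the continuous
surface flows with a discrete set of essential singular points by
means of their separator configurations.

We give a short, self-contained proof. The equivalence is obtained by
piecewise affine interpolation between paired transversals, and one
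construction serves for strip, annular, radial and toral regions.
\end{abstract}

\section{The amended Markus-Neumann theorem}

According to a classical principle, a surface flow is determined by
its separatrices and one orbit from each of the regions they delimit.
It was stated by L.~Markus \cite{Ma} for plane flows without limit
separatrices, and by D.~A.~Neumann \cite{Ne} for flows with isolated
singular points on any surface. J.~G.~Esp\'in Buend\'ia and
V.~Jim\'enez L\'opez \cite{EJ} discovered that, with the original
definition of separatrix, it fails even for polynomial flows. They
replaced separatrices by the larger class of separators and obtained
Theorem~\ref{main} below, which also allows curves of singular points.
(An expository discussion of the three papers appears in \cite{Ex}.)
Their proof supplies the missing step and refers to \cite{Ma,Ne} for
the rest. The regions are sorted into four types, the equivalence is
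built in each region, and its continuity is checked in stages: from
inside at the accessible boundary points, then from outside and at
the remaining regular points, and lastly at the singular points.

Here the whole theorem is proved by a shorter route. Once it is cut
along its distinguished orbit and unrolled, a region of any type falls
into bands in which each flow is horizontal for suitable coordinates.
We pair transversals of the first flow with straight segments in
charts of the second one, make these pairs disjoint by a greedy
choice, and interpolate affinely between them. The resulting map is
continuous because it traps each short orbit arc between the images
of its endpoints. Regular and horizontal singular points are treated
together throughout.

Several ingredients have antecedents. The plan of extending the
identity from the configuration, with short cross-cuts controlling the
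extension, goes back to \cite{Ma,Ne}, and Proposition~\ref{bundle} is
a form of their result that canonical regions are parallel.
Proposition~\ref{escape} is a version of \cite[Proposition~3.1]{EJ},
from where we take the idea of using a transversal with both ends on
one orbit. Convex combinations of interpolating maps, with weights
depending on the height, were used by Maksymenko, Polulyakh and Soroka
\cite[proof of Theorem~2.3]{MPS} to extend homeomorphisms from the
boundary of a single foliated strip. None of these results is assumed.

We now recall the notions involved. Let $\Phi$ be a continuous flow on
a surface $M$ (connected, metrizable and without boundary, but possibly
noncompact or nonorientable), and fix a distance on $M$. The limit sets
of a point $p$ are denoted by $\alpha(p)$ and $\omega(p)$. Two flows are
\emph{equivalent} if some homeomorphism takes the orbits of one onto
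those of the other and preserves their directions; local equivalence
is defined likewise, with orbit arcs. A singular point is
\emph{vertical} if the flow is locally equivalent there to that of
$(|x|,0)$, $(x,0)$ or $(-x,0)$ at the origin. It is \emph{horizontal}
if the same holds for $(|y|,0)$ or $(y,0)$, and \emph{essential} in all
other cases. The essential singular points form a closed set.

By a \emph{chart} we mean an open subset of $M$ identified with the
$(u,v)$-plane in such a way that each horizontal line, or
\emph{plaque}, is an open arc of a regular orbit, except that one
plaque may consist of singular points. An orbit arc contained in a
chart lies in a single plaque. A \emph{transversal} is an arc in a
chart along which $v$ is strictly monotone. Horizontal singular points
have arbitrarily small charts by definition, and regular points have
them by the flow box theorem (see \cite{Wh,ABZ}).

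An \emph{annular region} is an open invariant set on which the flow is
equivalent to the rotation flow of the punctured plane. A \emph{strong
strip} is an invariant set $R$ identified with $\R\times[-1,1]$ in such
a way that the orbits are the horizontal lines, run from left to right,
the two border orbits being non-recurrent.

\begin{definition}[{\cite[Definition~2.2]{EJ}}]\label{fine}
The orbit of $p$ is \emph{fine} if it lies in an annular region, or in
the interior of a strong strip $R$ such that:
\begin{itemize}
\item[(i)] $\alpha(x)=\alpha(p)$ and $\omega(x)=\omega(p)$ for all
 $x\in R$;
\item[(ii)] the boundary in $M$ of the half-strip
 $(0,\infty)\times(-1,1)$ consists of its three sides and $\omega(p)$,
 and that of $(-\infty,0)\times(-1,1)$ consists of its three sides and
 $\alpha(p)$.
\end{itemize}
All other orbits, singular points included, are \emph{separators}.
\end{definition}

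The components of the union of the fine orbits are the \emph{standard
regions}. A \emph{separator configuration} consists of all separators
and one \emph{representative} orbit from each standard region. Two
configurations are \emph{equivalent} if a homeomorphism of $M$ takes
separators onto separators and representatives onto representatives,
preserving directions (see Remarks~\ref{choice} and~\ref{roles}).

\begin{theorem}[{\cite[Theorem~2.5]{EJ}}]\label{main}
Two flows $\Phi_1$ and $\Phi_2$ on a surface $M$, each having a discrete
set of essential singular points, are equivalent if and only if they
have equivalent separator configurations.
\end{theorem}

Apart from flow boxes and covering spaces, we use the following
textbook facts. A connected, second countable Hausdorff $1$-manifold
is an interval or a circle. A locally trivial bundle over an interval
is trivial. A continuous bijection between surfaces without boundary
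is a homeomorphism (invariance of domain). Finally, two disjoint paths
in $\R\times[0,c]$, each going from the lower to the upper border, end
in the same left-to-right order in which they start.

\section{What a standard region looks like near its boundary}

We begin with a single flow. Let $\Omega$ be the union of its fine
orbits and let $\pi:\Omega\to Q$ be the projection onto the orbit space.

\begin{proposition}\label{bundle}
The set $\Omega$ is open and $Q$ is a Hausdorff $1$-manifold. Over each
component of $Q$, the map $\pi$ is a locally trivial bundle whose fibre
is a line or a circle. Moreover, $\pi$ is locally injective on every
transversal in $\Omega$, and the vertical singular points are interior
to $M\setminus\Omega$.
\end{proposition}

\begin{proof}
An annular region, or the interior of a strip $R$ as in
Definition~\ref{fine}, consists of fine orbits. This gives openness,
the local structure of $Q$ and local triviality. Two nearby points at
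the same height in such a product neighbourhood are joined by a short
orbit arc, so they cannot lie on a common small transversal.

The limit sets of a nonperiodic fine orbit miss $\Omega$: otherwise the
orbit would lie in one of these product neighbourhoods and have a
limit point in it. By (ii), then, the closed substrips of $\Inte R$ are
closed in $\Omega$. So are compact invariant annuli. Hence every point
of $Q$ has a closed neighbourhood homeomorphic to $[0,1]$, and $Q$ is
Hausdorff.

Near a vertical singular point, every regular orbit tends to a singular
point in one time direction, and this point varies with the orbit.
Thus the orbit is not periodic and (i) fails.
\end{proof}

The next statement is where the full force of Definition~\ref{fine} is
needed.

\begin{proposition}\label{escape}
Let $L\subset\Omega$ be a half-open vertical segment in a chart, and let
$p$ be its missing endpoint. If $\pi(x)$ converges in $Q$ as $x\to p$
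along $L$, then $p\in\Omega$.
\end{proposition}

\begin{proof}
Suppose that $p\notin\Omega$ and let $\Gamma$ be the limit orbit. It is
not periodic, for then a compact invariant annulus in $\Omega$ would
contain the tail of $L$, and hence $p$. Take a strip $R$ as in
Definition~\ref{fine}, with coordinates $(t,s)$ and $\Gamma=\{s=0\}$.
After shortening $L$, and changing the sign of $s$ if necessary,
\[
 L=\{(\mu(s),s):0<s\le s_0\},\qquad s_0<1,
\]
with $\mu$ continuous. Since $p\notin\Gamma$, we have $|\mu(s)|\to\infty$
as $s\to0$. Say $\mu(s)\to+\infty$, the other case being symmetric. Then
$p\notin R$, and (i) and (ii) give $p\in\omega(x)$ for all $x\in R$.

Shrink the chart around $p$ so that it misses the segment $\{t=0\}$ of
$R$, and shorten $L$ accordingly. Each horizontal half-line of
$R\cap\{t>0\}$ now contains plaques arbitrarily close to that of $p$, so
it crosses the vertical line of the chart through $p$ at points
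converging to $p$. The half-line at height $s_0$ meets $L$ only once,
hence it also crosses on the other side of $p$. Therefore $L$ extends
to a compact vertical segment $J$ with both endpoints at height $s_0$.

For $0<s<s_0$, let $N(s)$ be the number of points of $J$ in
$[0,\mu(s)]\times\{s\}$. The set $J$ is compact and misses $\{t=0\}$, and
near each of its points with height in $[0,s_0)$ it is the graph of a
continuous function of $s$. So $N$ is finite and locally constant,
hence constant. On the other hand, $\Gamma$ crosses $J$ infinitely often
in $\{t>0\}$, each crossing persists for small $s$, and
$\mu(s)\to+\infty$. Thus $N(s)\to\infty$ as $s\to0$, a contradiction.
\end{proof}

We turn to the two flows of Theorem~\ref{main}. Necessity is clear,
since all the above notions are topological. To prove sufficiency, we
transport $\Phi_1$ by the given homeomorphism. So \emph{from now on both
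flows have the same separators and the same representatives, with the
same directions}. The union $F$ of these orbits is closed by
Proposition~\ref{bundle}. The set $E$ of points which are essential for
at least one of the flows is closed and discrete. Put $P=(\Bd F)\setminus
E$. No point of $P$ is vertical, so each of them has charts for both
$\Phi_1$ and $\Phi_2$, which we call $1$-charts and $2$-charts.

The components of $M\setminus F$ will be called \emph{cells}. Let $U$ be
a cell and $\Gamma$ the representative of the standard region containing
it. The orbit space of this region is a line or a circle, so after
cutting the region open along $\Gamma$ we find that $U$ is bordered by
one or two copies of $\Gamma$. Let $U^*$ be $U$ together with one such
copy, its \emph{bottom}. For either flow, $U^*$ is a bundle of orbits
over $[0,1)$, hence a product. Its universal cover $Z$ therefore has two
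coordinate systems
\[
 (t_i,y_i):Z\longrightarrow\R\times[0,1),\qquad i=1,2,
\]
in which the horizontal lines cover the orbits of $\Phi_i$, run from left
to right. The \emph{heights} $y_1,y_2$ are well defined on $U^*$ and vanish
exactly on the bottom. If $\Gamma$ is not periodic, then $Z=U^*$. If it
is, we arrange that a generator of the deck group adds $1$ to both $t_1$
and $t_2$. As the flows run along $\Gamma$ in the same direction, we can
reparametrize $t_2$ so that
\begin{equation}\label{bottom}
 t_1=t_2\quad\text{on the bottom of }Z.
\end{equation}

The set $F$ meets any $i$-chart in a union of plaques. The components of
the rest of the chart are open horizontal bands, which we call
\emph{gaps}; the plaques bounding a gap are its \emph{edges}. Each gap
lies in a cell, and on it $y_i$ is a strictly monotone function of $v$,
by Proposition~\ref{bundle}.

\begin{proposition}\label{edges}
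Let $G\subset U$ be a gap of an $i$-chart. Each edge of $G$ is of one of
the following two kinds:
\begin{itemize}
\item a \emph{floor}: the inclusion $G\to U^*$ extends continuously to the
 edge and takes it into the bottom;
\item a \emph{ceiling}: $y_i$ tends to $1$ at the edge.
\end{itemize}
If $G$ has two edges, then it has one of each kind.
\end{proposition}

\begin{proof}
Let $c$ be the limit of $y_i$ at the edge, and assume $c<1$. By
Proposition~\ref{escape} the points of the edge are in $\Omega$, so they
lie on the orbit at height $c$. They are also in $F$, whence $c=0$. The
nearby points of $G$ have small heights, so they are on the side of
$\Gamma$ retained in $U^*$, and the edge is a floor. The last assertion
follows from strict monotonicity.
\end{proof}

A path in a gap which tends to a point of an edge converges in $U^*$
exactly when the edge is a floor. Consequently, if the path lies both in
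a gap of a $1$-chart and in a gap of a $2$-chart, and its limit is in both
charts, then the two edges it approaches are of the same kind.

\section{How to pair transversals, and why this proves
Theorem~\ref{main}}

Cover $P$ by the interiors of countably many sets $B_1,B_2,\dots$, where
$B_j$ is the square $[-1,1]^2$ of a $1$-chart and is contained in a
$2$-chart $V_j$.

Let $C^1$ be an open vertical segment in $B_j\setminus F$ with one
endpoint, its \emph{tip}, on a ceiling of its gap. Then $C^1$ also lies
in a gap of $V_j$, and the tip is on the ceiling of that gap. The other
endpoint is either inside both gaps or on the floors of both. In either
case, the open straight segment $C^2$ of $V_j$ with the same endpoints is
a transversal for $\Phi_2$ in the same gap. We call the pair
$C=(C^1,C^2)$ a \emph{link}. It is a \emph{bridge} if the second endpoint
(then called its \emph{foot}) is in $F$, and a \emph{hook} otherwise.

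The \emph{body} of $C$ is the convex hull of $C^1\cup C^2$ in $V_j$. It lies
in a gap, and its closure meets $F$ only at endpoints of $C$. Diameters
and lifts of links always refer to their bodies. In a lift of $C$ to
$Z$, the arc $C^i$ becomes a graph $t_i=\tau_i(y_i)$ over an interval
ending at $1$. For a bridge, with its foot added, this interval is
$[0,1)$, and $\tau_1(0)=\tau_2(0)$ by \eqref{bottom}.

We now make three choices.
\begin{enumerate}
\item For each $j$, and each gap of the $1$-chart of $B_j$ having two edges
 which meet $\Inte B_j$, take finitely many bridges across the gap whose
 abscissas are $\delta$-dense in $[-1,1]$, where $\delta$ is the width of
 the gap. For fixed $j$ the widths have a finite sum, so by uniform
 continuity only finitely many of these bridges have diameter above any
 given positive number. Discard those of diameter greater than $1/j$.
 The remaining ones, for all $j$ together, are the \emph{candidates}. If
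 there are infinitely many, \emph{their diameters tend to zero}.
\item For each $j$, and each gap of the $1$-chart of $B_j$ whose ceiling
 meets $\Inte B_j$, take countably many hooks in the gap whose tips are
 dense in the part of the ceiling lying in $B_j$. So far we have made
 countably many choices, each from an interval of abscissas, so we can
 make all tips and feet pairwise distinct.
\item Enumerate the candidates, and \emph{keep} each one whose body misses
 the bodies of those kept before it.
\end{enumerate}
From now on, ``hook'' means one of those taken in the second step.

\begin{proposition}\label{bridges}
\mbox{}
\begin{itemize}
\item[(a)] In each $U^*$ the kept bridges, feet included, are pairwise
 disjoint and form a locally finite family. Each hook misses all of them
 near its tip.
\item[(b)] Let $G_n$ be distinct gaps of the $1$-chart of $B_j$ containing
 points which converge to $p\in\Inte B_j$. Let $q\in\Inte B_j$ be on the
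 plaque of $p$, and not an endpoint of a candidate. Then, for large $n$,
 there are kept bridges whose bodies lie in $G_n\cap B_j$ and converge
 to $q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Disjointness holds by construction, and no single bridge accumulates
at the tip of a hook. If (a) failed, then infinitely many bridges would
accumulate at a point of $U$, or at a point of an edge from within a gap
of a $2$-chart. Their bodies are connected, miss $F$ and have diameters
tending to zero, so the oscillation of $y_2$ on them would tend to zero.
But $y_2$ takes every value in $(0,1)$ on each bridge.

(b) The widths of the $G_n$ tend to zero, so $q\in F$ and there are
candidates across $G_n$ converging to $q$. The body of each of them meets
that of a kept bridge (possibly itself). No bridge can play this role
infinitely often, because $q$ is not in the closure of its body. Hence
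these kept bridges also shrink to $q$. For large $n$ the union of the two
bodies is a connected subset of $B_j\setminus F$ which meets $G_n$, so it
lies in $G_n$.
\end{proof}

\begin{proposition}\label{order}
Consider two different lifts to $Z$ of kept bridges or hooks, with graphs
$(\tau_1,\tau_2)$ and $(\kappa_1,\kappa_2)$. Then $\tau_1-\kappa_1$ and
$\tau_2-\kappa_2$ have the same nonzero sign at all heights close to $1$.
\end{proposition}

\begin{proof}
For two lifts of the same link, both differences equal the same nonzero
integer. Otherwise the tips are distinct and, say, $\tau_1<\kappa_1$ on an
interval $[c,1)$. Continue these two functions as constants on $[0,c]$.
Their graphs are disjoint paths $\gamma$ and $\gamma'$ starting at the
bottom, with $\gamma$ on the left.

Near its tip, let each path leave the first arc of its link, cross to the
second arc along a straight segment of the body, and follow the second
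arc from then on. If this is done close enough to the tips, the paths
remain disjoint. Indeed, the new piece of either path projects close to
its own tip, so it misses the final part of the other path; and $y_2$ is
close to $1$ on it, so it misses the remaining compact part as well.

For $y$ close to $1$, the modified paths first reach the line $y_2=y$ at
$t_2=\tau_2(y)$ and $t_2=\kappa_2(y)$. By \eqref{bottom}, $\gamma$ starts on
the left in the second coordinate system too. Disjoint paths across a
band keep their order, so $\tau_2(y)<\kappa_2(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We define a map $h:M\to M$, equal to the identity on $F$, and then check
that it is continuous.

\medskip
\emph{Definition of $h$ on a cell $U$.} Enumerate the hooks in $U$, if any.
By Proposition~\ref{bridges}(a) there are numbers $0<c_1<c_2<\cdots\to1$
such that, for $i=1,2$, the arcs $C^i$ of the first $n$ hooks span the
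heights $I_n=(c_n,1)$ and, at these heights, miss one another and the
kept bridges. Put $I_0=[0,1)$.

Fix $n\ge0$ and consider, over $I_n$, all lifts of the kept bridges and of
the first $n$ hooks. In each coordinate system they give a locally finite
family of disjoint graphs, and by Proposition~\ref{order} the two families
are ordered in the same way. For $y\in I_n$, let $f_n(\cdot,y)$ be the
increasing homeomorphism of $\R$ which takes $\tau_1(y)$ to $\tau_2(y)$ for
each of these lifts, is affine between consecutive ones, and is a
translation beyond the first or the last, if they exist. (When there are
no lifts, use the identity.) Then $f_n$ is continuous on $\R\times I_n$,
and $f_0(t,0)=t$.

Take a partition of unity $(\chi_n)_{n\ge0}$ on $[0,1)$ subordinate to the
intervals $I_n\cap[0,c_{n+2})$, and set
\[
 f(t,y)=\sum_{n\ge0}\chi_n(y)\,f_n(t,y).
\]
The sum is locally finite, so $f$ is continuous and each $f(\cdot,y)$ is an
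increasing homeomorphism of $\R$. Define $h:Z\to Z$ by
\[
 t_2\circ h=f(t_1,y_1),\qquad y_2\circ h=y_1.
\]
In the periodic case $f(t+1,y)=f(t,y)+1$. So $h$ always induces a
continuous bijection of $U^*$. It fixes the bottom pointwise and takes the
orbits of $\Phi_1$ onto those of $\Phi_2$, preserving directions. Moreover:
\begin{itemize}
\item[$(*)$] in every lift of a kept bridge, $h$ takes $C^1$ to $C^2$; the
 same holds for the $n$th hook at heights above $c_{n+1}$.
\end{itemize}

Doing this in all cells, we get a bijection $h$ of $M$ which takes orbits
onto orbits, preserves directions and is continuous outside $\Bd F$.

\medskip
\emph{Continuity at a point $p\in P$.} Let $x_n\to p$ with $x_n\notin F$. It
suffices to show that $h(x_n)\to p$ along a subsequence. Choose $j$ with
$p\in\Inte B_j$, and let $G_n$ be the gap of the $1$-chart of $B_j$ which
contains $x_n$. We may assume that the $G_n$ are all equal or all distinct.
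If they are equal and $p$ is on the floor, then $x_n$ converges in $U^*$ to
a point of the bottom, which $h$ fixes, and we are done.

In the other cases there are points $q^-$ and $q^+$ on the plaque of $p$,
one on each side of $p$ and as close to it as we wish, with the following
property. For large $n$, the plaque of $x_n$ meets the first arcs of two
links, at points $x_n^-,x_n^+\in B_j$ to which $(*)$ applies, and
\[
 x_n^\pm\to q^\pm,\qquad h(x_n^\pm)\to q^\pm.
\]
Indeed, if the $G_n$ are equal and $p$ is on the ceiling, take two hooks
from $B_j$ in this gap, let $q^\pm$ be their tips, and note that
$y_1(x_n)\to1$. If the $G_n$ are distinct, use
Proposition~\ref{bridges}(b), which excludes only countably many points
$q$. Each of its bridges takes all heights inside $G_n$, so it meets the
plaque of $x_n$.

For large $n$ the segment $\sigma_n$ from $x_n^-$ to $x_n^+$ in this plaque
contains $x_n$. Together with the bodies of the two links, it lies in the
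gap of $V_j$ which contains $G_n\cap B_j$. Lift that gap to $Z$. By $(*)$,
$h$ takes both ends of the lift of $\sigma_n$ into the same lifted gap.
Their images have the same height $y_2$, so they are on one plaque. As $h$
is monotone on horizontal lines, $h(\sigma_n)$ is the straight segment of
$V_j$ from $h(x_n^-)$ to $h(x_n^+)$. Hence the distance from $h(x_n)$ to the
segment $[q^-,q^+]$ of $V_j$ tends to zero. Since $q^\pm$ are arbitrarily
close to $p$, we get $h(x_n)\to p$.

\medskip
\emph{Continuity at a point $e\in E$.} By invariance of domain, $h$ is a
homeomorphism of $M\setminus E$. Let $D$ be a small closed disk around $e$
containing no other point of $E$. The compact set $h^{-1}(\Bd D)$ misses
some punctured disk $D'\subset D$ around $e$, so $h(D')$ lies either inside
or outside $D$. If $e$ is not isolated in $F$, then $D'$ contains a fixed
point of $h$, and $h(D')\subset D$.

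If $e$ is isolated in $F$, then the punctured disks around $e$ define an end
of a cell $U$. Now $h$ fixes the ends of $U$, because either $U$ is a plane,
with only one end, or it is an annulus, with exactly one end at the
bottom. Again $h(x)\to e$ as $x\to e$.

\medskip
Thus $h$ is a continuous bijection of $M$. It is therefore a homeomorphism,
and an equivalence between $\Phi_1$ and $\Phi_2$.
\end{proof}

\begin{remark}\label{choice}
The choice of representatives in Theorem~\ref{main} is immaterial. Given
two configurations of one flow, take a third one such that, in each
standard region, the two given representatives $\Gamma$ and $\Gamma'$ lie in
the same cell. Apply the construction with $\Phi_1=\Phi_2$, choosing the
heights so that $y_1(\Gamma)=y_2(\Gamma')$. Then $h$ takes the first
configuration onto the second.
\end{remark}

\begin{remark}\label{roles}
The requirement that an equivalence of configurations take separators to
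separators is tacit in \cite{EJ}, where it is used in Section~3 to identify
the regions of the two flows. It cannot be dropped. Remove the point
$(0,1)$ from the band $\R\times[0,1]$. Glue the right half of the upper
border to the whole lower border, preserving directions, to form a line
$\Gamma$, and glue a half-plane along the left half $L$. Let $\Phi_\pm$ be
flows with singular set $L$ which run to the right along $\Gamma$ and along
the horizontal lines of the open band. In the half-plane they run parallel
to $L$, to the right for $\Phi_+$ and to the left for $\Phi_-$. Neither has
essential singular points, and the separators of both are $\Gamma$ and the
points of $L$. They are not equivalent, because only for $\Phi_+$ do the
orbits on the two sides of $L$ run the same way.

Take the middle line $\Gamma'$ of the band as a representative. The part of
the band above it is a triangle without vertices, with sides $L$, $\Gamma$
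and $\Gamma'$, the last two running towards their common vertex. The
reflection of this triangle which interchanges $\Gamma$ and $\Gamma'$
reverses $L$. It extends to the lower part of the band and to the
half-plane, and then takes the oriented orbits of a configuration of
$\Phi_+$ onto those of a configuration of $\Phi_-$.
\end{remark}

\end{document}
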